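\documentclass[notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem*}{Theorem}
\newtheorem{corollary*}[theorem*]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Modules for Simple Algebraic Groups with Finitely Many Orbits on Totally Singular $k$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify, in every characteristic, the simple irreducible subgroups of $SO(V)$ and $Sp(V)$ with finitely many orbits on totally singular $k$-spaces. The cases $k=1,2$ were known, and we settle all $k\geq 3$. It follows that such a group has finitely many orbits if and only if it has a dense orbit. This proves a conjecture of Rizzoli, and shows that the one case excluded from the conjecture, $C_3$ acting on $7$-spaces of its $14$-dimensional orthogonal module, is not an exception.
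\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p\geq 0$. The double coset problem asks for the pairs of closed subgroups $H,J\leq G$ such that $H\backslash G/J$ is finite; see \cite{Seitz} for a survey. Its central case is the one where $H$ is reductive and $J$ is parabolic. For $G=SL(V)$, Guralnick, Liebeck, Macpherson and Seitz \cite{GLMS} found the connected irreducible subgroups with finitely many orbits on the $k$-spaces of $V$.

For the other classical groups, one has to study orbits on totally singular $k$-spaces. Let $H$ be simple and irreducible on $V$. The case $k=1$ is covered by \cite{GLMS} if $V$ is symplectic, and by Rizzoli's classification of finite singular orbit modules \cite[Theorem 1]{R1} if $V$ is orthogonal. Rizzoli then solved the case $k=2$ in \cite{R2}, leaving $k\geq 3$ open. For $k\leq 2$ it turned out that a dense orbit forces finitely many orbits. This is false on ordinary Grassmannians \cite{GLMS}.

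Dense orbits for general $k$ were studied by Kimelfeld \cite{Kim} in characteristic $0$, and by Rizzoli \cite{R3} in arbitrary characteristic. Conjecture 1 of \cite{R3} states that a dense orbit is equivalent to finitely many orbits for all $k$, apart from one expected exception: $C_3$ acting on totally singular $7$-spaces of $V(\lambda_2)$, with $p\neq 3$. In this paper we complete the classification and settle the conjecture.

We use the conventions of \cite{R3}. The group $H$ is a simple closed connected subgroup of $GL(V)$, and $V$ is an irreducible self-dual $H$-module of dimension $d$. We put $G=SO(V)$ if $H$ preserves a non-degenerate quadratic form, and $G=Sp(V)$ otherwise. The variety of totally singular $k$-spaces is $\cS_k(V)$, or just $\cS_k$. It is irreducible unless $V$ is orthogonal and $d=2k$, when it has two components $\cS_k'$ and $\cS_k''$. Modules are named by their highest weights, up to field and graph twists and exceptional isogenies. For the spin module of $B_4$, we let $\cS_8''$ be the component containing the kernel of Clifford multiplication by a singular vector of the natural module.

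\begin{theorem*}\label{main}
Let $3\leq k\leq d/2$, and let $X$ be a component of $\cS_k(V)$. Then $H$ has finitely many orbits on $X$ if and only if either $H=G$, or $(H,V,X)$ is in Table~\ref{tmain}.
\end{theorem*}

\begin{table}[h]\centering
\begin{tabular}{||c c c c c c||}\hline
$H$&$V$&$\dim V$&$p$&$X$&Reference\\ \hline\hline
$A_2$&$\lambda_1+\lambda_2$&$7$&$3$&$\cS_3$&\ref{easy}\\
$A_2$&$\lambda_1+\lambda_2$&$8$&$\neq3$&$\cS_4',\cS_4''$&\ref{easy}\\ \hline
$B_2$&$2\lambda_2$&$10$&$\neq2$&$\cS_5',\cS_5''$&\ref{b2c3}\\
$B_3$&$\lambda_3$&$8$&any&$\cS_3,\cS_4',\cS_4''$&\ref{easy}\\
$B_4$&$\lambda_4$&$16$&any&$\cS_3,\cS_8'$&\ref{b4}\\ \hline
$C_3$&$\lambda_2$&$13$&$3$&$\cS_6$&\ref{b2c3}\\
$C_3$&$\lambda_2$&$14$&$\neq3$&$\cS_7',\cS_7''$&\ref{b2c3}\\ \hline
$G_2$&$\lambda_1$&$7-\delta_{p,2}$&any&$\cS_3$&\ref{easy}\\ \hline
\end{tabular}
\caption{Finitely many orbits on totally singular $k$-spaces, $k\geq3$}\label{tmain}
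\end{table}

The lines for $A_2$, $B_3$ and $G_2$ follow quickly from known results. The substance of the theorem is the finiteness for $B_2$, $B_4$ and $C_3$. The case $(C_3,\cS_6)$ with $p=3$ is absent from the tables in the arXiv versions of \cite{R2,R3}, so we derive the list of candidates afresh.

\begin{corollary*}\label{cor}
Let $1\leq k\leq d/2$, and let $X$ be a component of $\cS_k(V)$. Then $H$ has finitely many orbits on $X$ if and only if it has a dense orbit on $X$.
\end{corollary*}

So Rizzoli's conjecture holds, and it holds without the exception.

For $B_2$ and $C_3$ we have $\dim X=\dim H$, and we do not attempt to list the orbits. Instead we combine the instability stratification of Kempf, Hesselink, Kirwan and Ness \cite{Kempf,Hess,Kirwan} with a slice argument in the manner of Luna. This gives a finiteness criterion that can be checked on the weights at a few torus-fixed points, in all characteristics at once. For $B_4$ we move a subspace into special position with respect to the parabolic subgroup $P_1$, and reduce to modules of dimension at most $6$. At one point we pass from $B_4$ to $D_5$, a device used for spin modules in \cite{R1,R2}. No computer calculation is needed.

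Section~\ref{prelim} contains the criterion and two lemmas, and Section~\ref{cand} lists the candidates. Section~\ref{secbc} treats $B_2$ and $C_3$, and Section~\ref{secb4} treats $B_4$. The proofs are completed in Section~\ref{concl}.

\section{Preliminaries}\label{prelim}

In this section $H$ is any connected semisimple group, with Lie algebra $\mathfrak h$ and maximal torus $T$. Stabilizers and orbits carry their reduced structure. We fix a positive definite rational form on $X_*(T)\otimes\mathbb Q$ that is invariant under the Weyl group $W$.

\subsection{A finiteness criterion}

Let $E$ be a rational $H$-module, and let $X\subseteq\PP(E)$ be a smooth closed $H$-stable subvariety. Suppose that a subtorus $S\leq T$ fixes $z\in X$, and acts on the line $z$ by the character $\chi_z$. Define $\beta\in X_*(S)\otimes\mathbb Q$ by
\[(\beta,\gamma)=\la\chi_z,\gamma\ra\quad\text{for all }\gamma\in X_*(S).\]
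Let $L=C_H(\beta)$, and let $P\geq L$ be the parabolic subgroup whose roots are non-negative on $\beta$. If $\beta=0$ then $P=L=H$. Put
\[N(z,S)=(T_zX)_{\geq0}/T_z(Pz),\]
where the subscript refers to the grading by $\beta$. This is an $S$-module.

\begin{proposition}\label{crit}
Suppose that $H$ has infinitely many orbits on $X$. Then there are a subtorus $S\leq T$ and a point $z\in X^S$ such that:
\begin{enumerate}[label=(\roman*)]
\item $L_z^0$ is reductive with maximal torus $S$, and in particular $C_H(S)_z^0=S$;
\item the weights of $S$ on $N(z,S)$, counted with multiplicity, are linearly dependent.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall the stratification. A non-zero $\lambda\in X_*(T)$ grades $E=\bigoplus E_i$, and defines a parabolic subgroup $P$ with Levi factor $L$. Let $L'$ be generated by $[L,L]$ and the images of the cocharacters of $T$ orthogonal to $\lambda$. For $m>0$ put
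\[Y_{\lambda,m}=\{\la x\ra\in X: x\in E_{\geq m},\ 0\notin\overline{L'x_m}\}.\]
We also allow $\lambda=0$ and $m=0$, with $P=L=L'=H$; this gives the semistable locus. Each $Y_{\lambda,m}$ is locally closed and $P$-stable.

Every $H$-orbit meets one of a fixed finite collection of these sets. Indeed, let $x$ be unstable. By \cite{Kempf} there is a primitive cocharacter $\lambda$ maximizing $m/\|\lambda\|$, where $m$ is the least $\lambda$-weight occurring in $x$. After conjugation, $\lambda\in X_*(T)$. Then $\lambda$ and $m$ are determined by the set of $T$-weights occurring in $x$, so there are finitely many possibilities. If $x_m$ were $L'$-unstable, then after conjugating by $L'$ some $\gamma\in X_*(T)$ orthogonal to $\lambda$ would be positive on all weights of $x_m$. For large $r$, the cocharacter $r\lambda+\gamma$ would then give a larger ratio.

Hence $P$ has infinitely many orbits on some $Y_{\lambda,m}$. Let $Y$ be minimal among the closed $P$-stable subsets of $Y_{\lambda,m}$ with infinitely many orbits. Then $Y$ is irreducible and has no dense $P$-orbit.

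If $\la x\ra\in Y$ then $\la x_m\ra\in Y$, by taking the limit under $\lambda$. The closure of $L'x_m$ contains a closed orbit $L'y$ with $y\neq0$, and $z=\la y\ra$ lies in $Y$. As $L'y$ is affine, $(L'_y)^0$ is reductive \cite{Rich}. As $L'y$ is closed, $L'_z$ acts on the line $z$ through a finite group. So $L_z^0=\lambda(K^*)(L'_y)^0$ is reductive. Let $S$ be a maximal torus of $L_z$. Replacing $z$ by an $L$-conjugate, we may assume that $S\leq T$.

The character $\chi_z$ takes the value $m$ on $\lambda$, and vanishes on the cocharacters of $S$ orthogonal to $\lambda$. Thus $\beta$ is a positive multiple of $\lambda$, and the two meanings of $P$ and $L$ agree. Since $C_H(S)\leq L$, we have (i).

Suppose that (ii) fails, so that $S$ has finitely many orbits on $N(z,S)$. An $S$-stable complement to $z$ in $E$ gives an affine chart of $\PP(E)$, which is an $S$-module with origin $z$. In this chart choose an $S$-stable complement $R$ to $T_z(Pz)$. Let $\Sigma$ be an irreducible component of $Y\cap R$ through $z$. It is $S$-stable, and
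\[\dim\Sigma\geq\dim Y-\dim Pz.\]
Since $Y\subseteq\PP(E_{\geq m})$, we have $T_z\Sigma\subseteq R\cap(T_zX)_{\geq0}$. So $T_z\Sigma$ embeds in $N(z,S)$. An $S$-equivariant linear projection $R\to T_z\Sigma$ restricts to a map on $\Sigma$ with injective differential at $z$. This map is generically finite onto its image, and therefore $S$ has a dense orbit on $\Sigma$.

Finally, $z$ is isolated in $\Sigma\cap Pz$. So the fibre of $P\times\Sigma\to Y$ over $z$ has dimension $\dim P_z$ at $(1,z)$. The image therefore has dimension at least $\dim Pz+\dim\Sigma\geq\dim Y$. It follows that $P$ has a dense orbit on $Y$, a contradiction.
\end{proof}

\subsection{Maximal totally singular subspaces}

Let $V$ be an orthogonal $H$-module of dimension $2k$, and let $X$ be a component of $\cS_k(V)$ in its Pl\"ucker embedding. If a torus fixes $U\in X$, then $\chi_U$ is the sum of its weights on $U$. The cotangent space of $X$ at $U$ is $\Lambda^2U$. The transpose of $\mathfrak h\to T_UX$ is
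\[\Lambda^2U\to\mathfrak h^*,\qquad u\wedge u'\mapsto\big(\xi\mapsto(\xi u,u')\big),\]
and we denote its kernel by $\cK(U)$. Let $e_\alpha\in\mathfrak h$ be root vectors. All modules to which we apply the next lemma will satisfy the following condition.

\begin{itemize}
\item[$(*)$] If $U_0\in X^T$, then $\Lambda^2U_0$ has no zero weight. Moreover $(e_{-\alpha}u,u')\neq0$ whenever $u,u'\in U_0$ are weight vectors whose weights add up to a root $\alpha$.
\end{itemize}

\begin{lemma}\label{conormal}
Let $S\leq T$ be a subtorus, let $Z$ be a component of $X^S$, and let $U_0\in Z$ be fixed by $T$.
\begin{enumerate}[label=(\roman*)]
\item If $(*)$ holds, the weights of $\cK(U_0)$ are obtained from those of $\Lambda^2U_0$ by deleting one copy of each root that occurs.
\item For $U$ in a dense open subset of $Z$, each $S$-weight has at most the same multiplicity in $\cK(U)$ as in $\cK(U_0)$.
\item Suppose that $C_H(S)U$ is open in $Z$. Then the weights of $N(U,S)^*$ form a sub-multiset of the $S$-weights $\chi$ of $\cK(U_0)$ with $\chi\neq0$ and $\la\chi,\beta\ra\leq0$.
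\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the root spaces of $\mathfrak h^*$ have dimension $1$. Part (ii) is semicontinuity of rank, applied to each weight space of $\Lambda^2U$. In (iii), the conclusion of (ii) holds throughout the open orbit. Moreover $T_U(PU)$ contains the non-negative part of the image of $\mathfrak h$, and it contains $T_UZ=(T_UX)^S$. The claim follows by dualizing.
\end{proof}

\subsection{Some small modules}

We use the following theorem of Brion and Vinberg, which is valid in all characteristics \cite{Knop}: if a Borel subgroup of a connected reductive group $R$ has a dense orbit on a normal $R$-variety, then it has finitely many orbits on it.

\begin{lemma}\label{small}
In each of the following cases, $R$ has finitely many orbits on $\PP(M)$.
\begin{enumerate}[label=(\alph*)]
\item $R$ is a torus, and the weights of $M$, counted with multiplicity, are affinely independent.
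\item $R=SL_2\times C$ for a torus $C$, and $M=M_1\oplus M_2$ with $\dim M\leq5$ and $\dim M_i\leq4$. The torus $C$ acts on $M_1$ and $M_2$ by distinct characters, and the $SL_2$-weights of each $M_i$ have multiplicity $1$. We allow $M_2=0$.
\item $R$ is a Borel subgroup of $B_2$ or $G_2$, and $M$ is a module for the simple group whose weights are $0$ and the short roots, each with multiplicity $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is clear. In (b), because of the action of $C$, it suffices to consider $SL_2$ acting on $\PP(M_i)$ and on $\PP(M_1)\times\PP(M_2)$. These varieties have dimension at most $3$, so a point with finite stabilizer lies in an open orbit. Any other point is conjugate to one fixed by the diagonal torus or by the upper unitriangular group. There are finitely many points of the first kind. Vectors fixed by the unitriangular group involve only non-negative weights. So the points of the second kind form either a single point or a line on which the torus acts non-trivially.

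In (c), let $\mu$ be the lowest weight, and take a vector with non-zero $\mu$-component. Go through the weights $\nu\neq0,\pm\mu$ in order of increasing height. For each of them, $\alpha=\nu-\mu$ is a positive root with $\la\mu,\alpha^\vee\ra=-1$. So the root subgroup of $\alpha$ removes the $\nu$-component, and otherwise changes only components of greater height. Finally, the root subgroup of $-\mu$ changes the $(-\mu)$-component by a quadratic polynomial with non-zero leading coefficient, so this component can be removed too. We are left with a point of $\PP(M_\mu\oplus M_0)$, on which the torus has a dense orbit. Thus $R$ has a dense orbit on $\PP(M)$, and hence finitely many orbits.
\end{proof}

\section{List of candidates}\label{cand}

We return to the notation of the introduction.

\begin{proposition}\label{candidates}
Suppose that $H\neq G$, that $k\geq3$, and that $\dim X\leq\dim H$. Then either $(H,V,X)$ is in Table~\ref{tmain}, or $(H,V)=(B_4,\lambda_4)$ and $X$ is $\cS_7$ or $\cS_8''$.
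\end{proposition}

\begin{proof}
We have $\dim X=kd-(3k^2\pm k)/2$, with the upper sign in the orthogonal case. This is concave in $k$, so its minimum is attained at $k=3$ or $k=\lfloor d/2\rfloor$. The group $SO_6$ has no proper simple irreducible subgroup, and in the other cases we get the following bounds.
\begin{center}
\begin{tabular}{||c|c c c c c c c||}\hline
$d$&$6,7,8$&$9,10$&$11,12$&$13,14$&$15,16$&$17,18,19$&$\geq20$\\ \hline
$\dim X\geq$&$6$&$10$&$15$&$21$&$28$&$36$&$3d-15$\\ \hline
\end{tabular}
\end{center}
In particular $6\leq d\leq\dim H+2$. By Steinberg's tensor product theorem and the lists in \cite{Lubeck}, a self-dual module in this range with $H\neq G$ is a composition factor of the adjoint module, is $V_{C_n}(\lambda_2)$, or has $(H,d)$ among
\[(A_5,20),\ (B_2,12),\ (B_n,2^n)_{3\leq n\leq6},\ (C_3,14),\ (D_6,32),\]
\[(G_2,7-\delta_{p,2}),\ (F_4,26-\delta_{p,3}),\ (E_7,56).\]
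The bounds leave only the modules of Table~\ref{tmain} and $V_{C_3}(\lambda_3)$ with $p\neq2$. The latter is symplectic, so $\dim X\geq28$ and it is excluded. For the others, the formula for $\dim X$ gives the stated values of $k$.
\end{proof}

\begin{proposition}\label{easy}
In the lines of Table~\ref{tmain} with $H=A_2$, $B_3$ or $G_2$, there are finitely many orbits.
\end{proposition}

\begin{proof}
The subgroups $B_3<SO_8$ and $G_2<SO_7$, and $G_2<Sp_6$ for $p=2$, are spherical \cite{KR}. So they have finitely many orbits on every flag variety of $G$.

For $p\neq3$, the group $A_2$ is the centralizer of a triality automorphism of $D_4$. This automorphism permutes $\cS_1$, $\cS_4'$ and $\cS_4''$, and $A_2$ has finitely many orbits on $\cS_1$ by \cite[Theorem 1]{R1}.

For $p=3$ we have $A_2<G_2<B_3$. The variety $\cS_3$ is the quadric in the projectivized spin module of $B_3$, and this module restricts to $G_2$ as $V\perp K$. Projection gives a finite equivariant map $\cS_3\to\PP(V)$, and $A_2$ has finitely many orbits on $\PP(V)$ by \cite{GLMS}.
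\end{proof}

\section{The adjoint module for $B_2$ and the module $V(\lambda_2)$ for $C_3$}\label{secbc}

In this section we prove the following.

\begin{theorem}\label{b2c3}
Let $(H,V)$ be $(B_2,2\lambda_2)$ with $p\neq2$, or $(C_3,\lambda_2)$ with $p$ arbitrary. Then $H$ has finitely many orbits on the maximal totally singular subspaces of $V$.
\end{theorem}

We take $H=Sp_4$ or $Sp_6$, with roots $\pm2x_i$ and $\pm x_i\pm x_j$, and we use the form $\sum x_i^2$ on cocharacters. If $H=C_3$ and $p=3$, we replace $V$ by $V\perp K$. This is harmless, since intersection with $V$ is an equivariant bijection from either component of $\cS_7(V\perp K)$ onto $\cS_6(V)$.

So $d=10$ or $14$, and $X$ is a component of $\cS_{d/2}$, with $\dim X=\dim H$. The non-zero weights of $V$ are the roots for $B_2$, and the short roots for $C_3$. Each has multiplicity $1$. The zero weight space $V_0$ is a hyperbolic plane.

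\subsection{The points fixed by $T$}

A $T$-fixed subspace is given by one weight from each opposite pair, together with one of the two singular points of $V_0$. Changing the singular point changes the component of $\cS_{d/2}$. So the $T$-fixed points of $X$ correspond to the $16$ or $64$ choices of signs.

We check $(*)$. Let $u,u'$ have weights $\mu,\nu$, with $\mu+\nu=\alpha$ a root. Suppose first that $\mu,\nu\neq0$; we need $e_{-\alpha}u\neq0$. For $B_2$ this holds because the structure constants are $\pm1,\pm2$. For $C_3$ it holds because $\la\mu,\alpha^\vee\ra=1$.

Now let $\nu=0$. Then $e_{-\alpha}u$ is a non-singular vector of $V_0$. Indeed, for $B_2$ it is a non-zero multiple of a coroot. For $C_3$ it is a non-zero multiple of $w_i\wedge w_{-i}-w_j\wedge w_{-j}$, where the $w_{\pm i}$ form a symplectic basis of the natural module. The invariant quadratic form takes the value $t_1t_2+t_2t_3+t_3t_1$ on $\sum t_iw_i\wedge w_{-i}$, so it is non-zero on this vector. In a hyperbolic plane, a non-singular vector is not orthogonal to a non-zero singular one. So $(*)$ holds.

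Table~\ref{tfixed} lists the $W$-orbits of fixed points; their sizes add up to $16$ and $64$. The last column comes from Lemma~\ref{conormal}(i). Weights are given by their coefficients in the $x_i$.

\begin{table}[h]\centering\small
\begin{tabular}{||c c c l l||}\hline
$H$&Type&Size&Non-zero weights of $U_0$&Weights of $\cK(U_0)$\\ \hline\hline
$B_2$&I&$8$&$(2,0),(0,2),(1,\pm1)$&$(3,\pm1),(2,2),(1,3),(2,0),(1,1)$\\
&II&$8$&$(2,0),(0,-2),(\pm1,1)$&$(1,1),(3,1),(2,-2)$\\ \hline
$C_3$&I&$24$&$(1,\pm1,0),(1,0,\pm1),(0,1,\pm1)$&$(2,0,0),(2,\pm1,\pm1),(1,2,\pm1),$\\
&&&&$(1,0,\pm1),(1,1,\pm2),(1,1,0)$ twice\\
&II&$16$&$(1,\pm1,0),(0,1,\pm1),(\pm1,0,1)$&$(1,1,0),(0,1,1),(1,0,1),$\\
&&&&$(1,2,\pm1),(\pm1,1,2),(2,\pm1,1)$\\
&III&$24$&$(1,0,\pm1),(\pm1,1,0),(0,-1,\pm1)$&$(1,0,\pm1),(2,1,\pm1),(1,-1,\pm2),(1,-1,0)$\\ \hline
\end{tabular}
\caption{The $T$-fixed points}\label{tfixed}
\end{table}

\subsection{Completion of the proof of Theorem~\ref{b2c3}}

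Suppose that there are infinitely many orbits. Let $S$ and $U\in X^S$ be given by Proposition~\ref{crit}, and put $N=N(U,S)$. We show that $\dim N\leq1$, and that $N$ has no zero weight. This contradicts Proposition~\ref{crit}(ii).

If $S=1$, then $U$ has finite stabilizer, so its orbit is open and $N=0$. If $S=T$, then $\beta$ is dual to the sum of the weights of $U$. In every line of Table~\ref{tfixed}, all weights of $\cK(U)$ are positive on $\beta$, so again $N=0$.

Now let $1<S<T$. A subtorus of $T$ that acts by scalars on each $S$-weight space of $V$ fixes $U$. Since $S=T_U^0$, the torus $S$ is cut out by differences of weights of $V$. Up to $W$ and scalars, these differences are $x_1$, $x_1-x_2$, and either $x_1-3x_2$ for $B_2$ or $x_1-2x_2+x_3$ for $C_3$. For $C_3$, the corresponding planes that meet the interior of the dominant chamber are
\[2x_2=x_1+x_3,\qquad 2x_2=x_1-x_3,\qquad 2x_3=x_1-x_2.\]
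Intersecting these with one another and with the walls, we find that $S$ is $W$-conjugate to a torus in Table~\ref{ttori}. There $(x_i)$ is written in terms of parameters $a,b$, one weight is listed from each opposite pair, and exponents denote multiplicities.

\begin{table}[h]\centering\small
\begin{tabular}{||c c l c c c||}\hline
$H$&$S$&Non-zero weights on $V$&$\dim V^S$&$\max\dim Z$&$\dim C_H(S)/S$\\ \hline\hline
$B_2$&$(a,0)$&$2a,(a)^2$&$4$&$2$&$3$\\
&$(a,a)$&$(2a)^3$&$4$&$3$&$3$\\
&$(3a,a)$&$6a,4a,(2a)^2$&$2$&$1$&$1$\\ \hline
$C_3$&$(a,0,0)$&$(a)^4$&$6$&$7$&$10$\\
&$(a,a,0)$&$2a,(a)^4$&$4$&$5$&$6$\\
&$(2a,a,0)$&$3a,(2a)^2,(a)^3$&$2$&$3$&$4$\\
&$(a,a,a)$&$(2a)^3$&$8$&$8$&$8$\\
&$(3a,a,a)$&$(4a)^2,(2a)^3$&$4$&$4$&$4$\\
&$(5a,3a,a)$&$8a,6a,(4a)^2,(2a)^2$&$2$&$2$&$2$\\
&$(a,b,0)$&$a+b,a-b,(a)^2,(b)^2$&$2$&$2$&$3$\\
&$(a,a,b)$&$2a,(a+b)^2,(a-b)^2$&$4$&$3$&$3$\\
&$(a+b,a,a-b)$&$2a+b,2a,2a-b,2b,(b)^2$&$2$&$1$&$1$\\ \hline
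\end{tabular}
\caption{The possible tori}\label{ttori}
\end{table}

Let $Z$ be the component of $X^S$ containing $U$. It is a product of Grassmannians, one for each opposite pair of non-zero $S$-weights, with one family of maximal totally singular subspaces of $V^S$. It is determined by the $S$-weights of $U$. If $j_\chi=\dim(U\cap V_\chi)$ and $\dim V^S=2r$, then
\[\dim Z=\binom r2+\sum_{\pm\chi}j_\chi(\dim V_\chi-j_\chi).\]
This gives the fifth column of Table~\ref{ttori}.

By Proposition~\ref{crit}(i), the orbit $C_H(S)U\subseteq Z$ has dimension $\dim C_H(S)/S$. So the last two columns must agree, $Z$ has the maximal dimension, and $C_H(S)U$ is open in $Z$. We normalize signs using $-1\in W$, and for the last torus also the element of $W$ inducing $b\mapsto-b$. The remaining possibilities for $Z$ are the twelve rows of Table~\ref{tcheck}.

In that table we set $a=1$ when $S$ has rank $1$, and then $\beta$ is positive. When $S$ has rank $2$, we give $\beta$ in the coordinates $(a,b)$, up to a positive scalar. In each row we choose a $W$-conjugate of $S$ for which $Z$ contains a fixed point $U_0$ of Table~\ref{tfixed}. Substituting this conjugate into Table~\ref{tfixed} verifies the weights of $U$. It also gives the last column, which lists the $S$-weights $\chi\neq0$ of $\cK(U_0)$ with $\la\chi,\beta\ra\leq0$.

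\begin{table}[h]\centering\small
\begin{tabular}{||c c l c c c c||}\hline
Row&$H$&Non-zero $S$-weights of $U$&$\beta$&$U_0$&Conjugate of $S$&Weights $\chi$\\ \hline\hline
1&$B_2$&$2,2,-2$&&II&$(1,1)$&none\\
2&&$6,4,\pm2$&&I&$(3,-1)$&none\\
3&&$6,-4,\pm2$&&II&$(1,-3)$&$-2$\\ \hline
4&$C_3$&$2,2,-2$&&III&$(1,-1,1)$&none\\
5&&$\pm4,2,2,-2$&&III&$(1,-3,1)$&$-2$\\
6&&$8,6,\pm4,\pm2$&&I&$(5,-3,1)$&$-2$\\
7&&$8,-6,\pm4,\pm2$&&III&$(1,-5,3)$&$-2,-6$\\
&&&&II&$(5,-3,-1)$&$-2,-4,-10$\\
8&&$2a,\pm(a+b),\pm(a-b)$&$(1,0)$&III&$(a,b,a)$&$-a-b$\\
9&&$\pm b,2b,2a,2a+b,2a-b$&$(2,1)$&I&$(a+b,a-b,a)$&none\\
10&&$\pm b,2b,2a,2a+b,-2a+b$&$(1,3)$&I&$(a+b,-a,a-b)$&$2a-b$\\
11&&$\pm b,2b,2a,-2a-b,2a-b$&$(1,0)$&III&$(a,-a-b,a-b)$&$b,3b$\\
12&&$\pm b,2b,2a,-2a-b,-2a+b$&$(-2,3)$&III&$(b-a,a+b,a)$&none\\ \hline
\end{tabular}
\caption{Bounds for the weights of $N^*$}\label{tcheck}
\end{table}

By Lemma~\ref{conormal}(iii), $N$ has no zero weight, and $\dim N\leq1$ outside rows 7 and 11. In row 7 we apply the lemma to both fixed points. Only the weight $-2$ is common to the two lists, so again $\dim N\leq1$.

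In row 11, $\dim N\leq2$ and $N$ lies in degree $0$ for $\beta$. Here $L=GL_3$. The $\beta$-weights of $U$ are $2,2,-2,0,0,0,0$, so $(T_UX)_0$ has dimension $\binom42+2=8$. The fixed locus of $\beta$ in the smooth variety $PU$ is $LU$, so $T_U(PU)_0=T_U(LU)$. Therefore
\[\dim N=8-(9-\dim L_U)=\dim L_U-1,\]
and $\dim L_U\leq3$. But $L_U^0$ is reductive of rank $2$, so it is a torus. Hence $\dim N=1$. This completes the proof of Theorem~\ref{b2c3}.\qed

\section{The $16$-dimensional spin module for $B_4$}\label{secb4}

In this section $H=B_4$, $V=V(\lambda_4)$, and $p$ is arbitrary.

\begin{theorem}\label{b4}
The group $H$ has finitely many orbits on $\cS_3$ and on $\cS_8'$.
\end{theorem}

We use the octonion model of the spin representations; see \cite{Chev,Igusa,SV} for the standard facts recalled here. Let $\OO$ be the split octonions, with norm $n$ and polar form $(\,,)$, and let $\OO_0=1^\perp$. There is a basis $\epsilon,\epsilon',a_i,b_i$ $(1\leq i\leq3)$, where $\epsilon,\epsilon'$ are orthogonal idempotents with sum $1$. The other non-zero products of basis vectors are
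\[\epsilon a_i=a_i\epsilon'=a_i,\quad \epsilon'b_i=b_i\epsilon=b_i,\quad a_ia_j=\pm b_l,\quad b_ib_j=\pm a_l,\quad a_ib_i=\pm\epsilon,\quad b_ia_i=\pm\epsilon',\]
where $\{i,j,l\}=\{1,2,3\}$. Up to sign, $(\epsilon,\epsilon')$ and $(a_i,b_i)$ are hyperbolic pairs. Put $h=\epsilon-\epsilon'$.

The group $B_3$ has spin module $\OO$ and orthogonal module $\OO_0$, and the product $\OO_0\times\OO\to\OO$ is equivariant. Let $\sigma=(x_1+x_2+x_3)/2$. A maximal torus $T_3$ has weights $\sigma,-\sigma,x_i-\sigma,\sigma-x_i$ on $\epsilon,\epsilon',a_i,b_i\in\OO$. It has weights $0,x_i,-x_i$ on $h,a_i,b_i\in\OO_0$. The group $B_3$ is transitive on the non-singular points of $\OO$. The stabilizer of $1$ is $G_2$, with maximal torus $T_2$ given by $\sigma=0$.

The group $D_5$ acts on $V=\OO\oplus\OO$. It also acts on $V_{10}=K\oplus\OO\oplus K$, preserving the quadratic form $(\alpha,c,\gamma)\mapsto\alpha\gamma-n(c)$, whose polar form we write as $[\,,]$. The map
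\[\mu:V\to V_{10},\qquad\mu(x,y)=(n(x),x\bar y,n(y)),\]
is equivariant. We take $H$ to be the stabilizer of $v=(0,1,0)$. The quadratic form on $V$ is then $Q(s)=-[\mu(s),v]$, which is the pairing of the two components of $s$. So $U\leq V$ is totally singular if and only if $\mu(U)\perp v$.

For singular $e\in V_{10}$, let $V_e\leq V$ be the kernel of Clifford multiplication by $e$. It has dimension $8$, and $\mu(V_e)\subseteq\la e\ra$. If $e\perp v$ then $V_e\in\cS_8''$. The annihilator in $V_{10}$ of a non-zero $s\in V$ is $\la\mu(s)\ra$ if $\mu(s)\neq0$. Otherwise it is a totally singular $5$-space, and $s$ is called pure.

\subsection{Reduction to $B_3$}

The group $H$ is transitive on the singular points of $v^\perp$. For $e=(1,0,0)$ we have $V_e=\OO\oplus0$. The stabilizer $P_1$ of $\la e\ra$ in $H$ is generated by the diagonal action of $B_3$ and the maps
\[(x,y)\mapsto(tx,t^{-1}y)\quad(t\in K^*),\qquad (x,y)\mapsto(x+wy,y)\quad(w\in\OO_0).\]
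For totally singular $U\leq V$, let $A=U\cap V_e\leq\OO$, and let $B\leq\OO$ be the projection of $U$ to the second summand. Then $A\perp B$, and $U$ is the graph of a map $\phi:B\to\OO/A$ with $(\phi(y),y)=0$ for all $y\in B$. Let $M(A,B)$ be the space of all such $\phi$, modulo the maps $y\mapsto wy$ with $w\in\OO_0$. The description of $P_1$ gives the following at once.

\begin{lemma}\label{reduce}
Suppose that the stabilizer of $(A,B)$ in $B_3$ has finitely many orbits on $\PP(M(A,B))$. Then the subspaces $U$ giving the pair $(A,B)$ lie in finitely many $H$-orbits.
\end{lemma}

\begin{lemma}\label{subspaces}
\begin{enumerate}[label=(\roman*)]
\item Every hyperbolic plane in $\OO_0$ is $G_2$-conjugate to $\la a_3,b_3\ra$. Every non-zero totally singular subspace of $\OO_0$ of dimension at most $2$ is $G_2$-conjugate to $\la a_1\ra$, $\la a_1,a_2\ra$ or $\la a_1,b_2\ra$.
\item Every $3$-space in $\OO$ is $B_3$-conjugate to one of the seven spaces $A$ in Table~\ref{t8}.
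\end{enumerate}
\end{lemma}

\begin{proof}
The singular points of $\OO_0$ form a flag variety of $G_2$. By the Bruhat decomposition, any two of them are simultaneously conjugate to points spanned by weight vectors. This gives (i). In the same way, every hyperbolic plane in $\OO$ is $B_3$-conjugate to $\la\epsilon,\epsilon'\ra$.

The plane $\la\epsilon,\epsilon'\ra$ is stabilized by the Levi subgroup of type $A_2T_1$. Its subgroup $SL_3$ acts on $\la a_i\ra\oplus\la b_i\ra$ as on the natural module plus its dual. So a $3$-space containing a hyperbolic plane is conjugate to one in rows 1--3; here $a_3$ and $b_3$ are interchanged by the longest element of the Weyl group.

On any other $3$-space, $n$ is the square of a linear form. If this form is non-zero, the space is conjugate to $\la1\ra\oplus A_0$ with $A_0\leq\OO_0$ totally singular, and (i) gives rows 4 and 5.

Finally, let $A$ be totally singular. The stabilizer of $\OO_0\epsilon=\la\epsilon,b_1,b_2,b_3\ra$ in $B_3$ is a parabolic subgroup of codimension $6$. So $B_3$ is transitive on the corresponding family of totally singular $4$-spaces, and we may assume that $A<\OO_0\epsilon$. This parabolic subgroup has two orbits on the hyperplanes of $\OO_0\epsilon$, according to whether they contain $\epsilon$. These give rows 6 and 7.
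\end{proof}

\subsection{Totally singular $8$-spaces}

\begin{lemma}\label{meet}
If $U\in\cS_8'$, then $\dim(U\cap V_e)\in\{3,5,7\}$ for some singular $e\in v^\perp$.
\end{lemma}

\begin{proof}
Since $U$ and $V_e$ lie in different components, $\dim(U\cap V_e)$ is odd. Suppose that it is always $1$. Then $\la e\ra\mapsto U\cap V_e$ is a morphism $f$ from the smooth $7$-dimensional quadric in $\PP(v^\perp)$ to $\PP(U)$. It is not constant, because the intersection of all the $V_e$ is a proper $H$-submodule of $V$. The quadric has Picard group $\mathbb Z$, generated by $\mathcal O(1)$, so $f$ is finite and hence surjective.

The fibre of $f$ over a pure spinor would have dimension at least $3$. So $U$ contains no pure spinor, and $\mu$ defines a morphism on $\PP(U)$ with $\mu\circ f=\mathrm{id}$. Then $\mathcal O(1)=f^*\mathcal O(2)$ is divisible by $2$ in the Picard group, which is absurd.
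\end{proof}

\begin{proposition}\label{odd}
The group $H$ has finitely many orbits on $\cS_8'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{meet} we may assume that $\dim A\in\{3,5,7\}$. Here $B=A^\perp$. There are finitely many such $A$ up to $B_3$-conjugacy, by Lemma~\ref{subspaces}(ii) and because $B_3$ has two orbits on $\PP(\OO)$. We check the hypothesis of Lemma~\ref{reduce}.

The maps $\phi$ are the alternating forms on $B$. So $M=M(A,B)$ is the cokernel of the map $\OO_0\to\Lambda^2B^*=\Lambda^2(\OO/A)$. By the multiplication table, this map is given by
\[a_i\mapsto\pm\epsilon\wedge a_i\pm b_j\wedge b_l,\qquad b_i\mapsto\pm\epsilon'\wedge b_i\pm a_j\wedge a_l,\qquad h\mapsto\pm\epsilon\wedge\epsilon'+\sum_i\pm a_i\wedge b_i.\]

If $\dim A=7$ then $M=0$. Let $\dim A=5$, so that $\dim B=3$. If $B$ is not totally singular, we may assume that $1\in B$. The maps $y\mapsto(w\cdot1,y)$ with $w\in\OO_0$ give all linear forms on $B/\la1\ra$, so $\dim M\leq1$. If $B$ is totally singular, we may assume that it is as in row 6 or 7 of Table~\ref{t8}. Then the weights of $T_3$ on $\Lambda^2B^*$ are affinely independent, and Lemma~\ref{small}(a) applies.

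Now let $\dim A=3$. Table~\ref{t8} gives a torus stabilizing $A$, and the kernel of $\OO_0\to\Lambda^2(\OO/A)$, which is read off from the formulas above. The weights of $M$ are those of $\Lambda^2(\OO/A)$ with the weights of the image removed. Only in row 2 does the torus have a repeated weight on $\OO_0$. There $a_2,b_2,h$ have weight $0$, and their images are independent.

\begin{table}[h]\centering\small
\begin{tabular}{||c l c c l||}\hline
Row&$A$&Torus&Kernel&Weights of $M$\\ \hline\hline
1&$\la\epsilon,\epsilon',a_3+b_3\ra$&$x_3=x_1+x_2$&$0$&$0,\pm(x_1-x_2)$\\
2&$\la\epsilon,\epsilon',a_1+b_3\ra$&$x_2=0$&$0$&$x_3,\,-x_1,\,x_3-x_1$\\
3&$\la\epsilon,\epsilon',b_3\ra$&$T_3$&$\la a_1,a_2\ra$&$0,\pm(x_1-x_2)$;\quad$x_3-x_1,\,x_3-x_2$\\
4&$\la1,a_1,a_2\ra$&$T_2$&$0$&$x_3,\,x_3-x_1,\,x_3-x_2$\\
5&$\la1,a_1,b_2\ra$&$T_2$&$\la a_1,b_2\ra$&$x_2-x_3,\,x_2,\,-x_1,\,x_3-x_1$;\quad$x_2-x_1$\\
6&$\la b_1,b_2,b_3\ra$&$T_3$&$0$&$-x_1-x_2,\,-x_1-x_3,\,-x_2-x_3$\\
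7&$\la\epsilon,b_2,b_3\ra$&$T_3$&$\la a_1,a_2,a_3\ra$&$-x_1,\,-x_1\pm x_2,\,-x_1\pm x_3$;\quad$-x_2-x_3$\\ \hline
\end{tabular}
\caption{The modules $M(A,A^\perp)$ for $\dim A=3$}\label{t8}
\end{table}

Lemma~\ref{small}(a) applies in rows 2, 4 and 6. In rows 1 and 3, $A$ is stabilized by the $SL_2$ with roots $\pm(x_1-x_2)$. In row 5, it is stabilized by the short root $SL_2$ of $G_2$ with roots $\pm x_3$. In these three rows Lemma~\ref{small}(b) applies, with $C$ the identity component of the kernel of the root, and with the summands separated by a semicolon in the table.

In row 7, $A$ is stabilized by a Borel subgroup of the Levi subgroup $B_2T_1$ whose roots involve only $x_2$ and $x_3$. The central torus $T_1$ splits $M=M_1\oplus M_2$, with $\dim M_1=5$ and $\dim M_2=1$. Here $M_1$ is the quotient of $\Lambda^2\la\epsilon',a_2,a_3,b_1\ra$ by the image of $b_1$. This is a $B_2$-module as in Lemma~\ref{small}(c). Since $T_1$ acts on $M_1$ and $M_2$ by distinct characters, there are finitely many orbits on $\PP(M)$.
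\end{proof}

The next result is due to Rizzoli \cite{R3}. We include a short proof.

\begin{proposition}\label{even}
The group $H$ has no dense orbit on $\cS_8''$ or on $\cS_7$.
\end{proposition}

\begin{proof}
There is an equivariant surjection $\cS_7\to\cS_8''$, so it suffices to treat $X=\cS_8''$. The weights of $V$ are $(\pm x_1\pm x_2\pm x_3\pm x_4)/2$, and $(*)$ holds because $V$ is minuscule. Let $S$ be the subtorus $x_4=0$. It has eight weight spaces on $V$, each of dimension $2$. The totally singular $8$-spaces that are sums of one line from each of them form a variety $Z\cong(\PP^1)^4$. It contains $V_e$ for $e$ of weight $x_4$, so $Z$ is a component of $X^S$.

For $U\in Z$, the non-zero $S$-weights of $\Lambda^2U$ are $\pm x_i\pm x_j$, once each, and $\pm x_i$, twice each. A $T$-fixed point of $Z$ is a choice of the sign of $x_4$ for each of the four opposite pairs of $S$-weights. We can choose the signs so that $x_1+x_2$ lifts to the root $x_1+x_2$. We can also choose them so that the two copies of $x_1$ lift to the roots $x_1\pm x_4$. The other weights are treated symmetrically. By Lemma~\ref{conormal}(i) and (ii), $\cK(U)$ has no non-zero $S$-weight for general $U\in Z$. So the differential of $H\times Z\to X$ is onto at $(1,U)$, and $HZ$ is dense in $X$.

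A dense orbit would therefore meet $Z$ in a non-empty open subset. The $S$-fixed points of a single $H$-orbit form finitely many $C_H(S)$-orbits. This is impossible, since $\dim C_H(S)/S=3<\dim Z$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{b4}}

It remains to treat $U\in\cS_3$. For $u\in U$, consider the quadratic form $q_u(w)=[\mu(u),\mu(w)]$ on $U$. If $\mu(u)\neq0$, then $\mu(u)$ is a singular vector of $v^\perp$. So after conjugating by $H$ and scaling we may assume that $u=(1,0)$. In that case $1\in A$, $B\leq\OO_0$, and $q_u(x,y)=n(y)$.

If moreover $\dim B=2$, then $A=\la1\ra$. The space of maps $\phi$ has a submodule $B^*\otimes(B^\perp/\la1\ra)$, with quotient $\Lambda^2B^*$. To obtain $M=M(\la1\ra,B)$ we factor out the image of $\OO_0$, and the kernel of the map from $\OO_0$ is $\{w:wB\subseteq\la1\ra\}$. This gives the following weights of $T_2$.
\begin{center}\small
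\begin{tabular}{||c c l||}\hline
$B$&Kernel&Weights of $M$\\ \hline\hline
$\la a_3,b_3\ra$&$0$&$x_3-x_1,\,x_3-x_2$;\quad$x_1-x_3,\,x_2-x_3$\\
$\la a_1,a_2\ra$&$\la b_3\ra$&$0,\pm(x_1-x_2)$;\quad$x_3-x_1,\,x_3-x_2$\\
$\la a_1,b_2\ra$&$\la a_1,b_2\ra$&$0$;\quad$x_2-x_3,\,x_2,\,-x_1,\,x_3-x_1$;\quad$x_2-x_1$\\ \hline
\end{tabular}
\end{center}
In the first two lines, Lemma~\ref{small}(b) applies to the $SL_2$ with roots $\pm(x_1-x_2)$. So these two pairs $(A,B)$ account for finitely many orbits. We now distinguish three cases.

\medskip\noindent\emph{Case 1: some $q_u$ is non-degenerate on a $2$-space of $U$.}
Then $\mu(u)\neq0$ and $B$ is a hyperbolic plane. By Lemma~\ref{subspaces}(i), we are in the first line of the table.

\medskip\noindent\emph{Case 2: some $q_u$ is non-zero, but Case 1 does not hold.}
The group $D_5$ is transitive on the non-singular points of $V_{10}$, and $H$ has finite index in the stabilizer of $\la v\ra$. So it suffices to show that $D_5$ has finitely many orbits on the pairs $(U,\la v'\ra)$, where $U$ is a $3$-space of the present kind and $v'\perp\mu(U)$ is non-singular.

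Choose $u_1,u_2\in U$ with $[\mu(u_1),\mu(u_2)]\neq0$. Conjugating by $D_5$, we may assume that $\mu(u_1)\in\la(1,0,0)\ra$ and $\mu(u_2)\in\la(0,0,1)\ra$. Using $D_4$ and scaling, we may then assume that $u_1=(1,0)$ and $u_2=(0,1)$. Let $u_3=(x,y)$ complete a basis of $U$.

The binary form $q_{u_1}(\alpha u_2+\gamma u_3)=n(\alpha+\gamma y)$ is the square of a linear form. So after subtracting a multiple of $u_2$ from $u_3$, we have $y\in\OO_0$ and $n(y)=0$. In the same way we arrange that $x\in\OO_0$ and $n(x)=0$. Now $q_{u_3}(\alpha u_1+\gamma u_2)=-\alpha\gamma\,(x,y)$, which forces $(x,y)=0$. Thus $A_0=\la x,y\ra$ is a non-zero totally singular subspace of $\OO_0$. Evaluating $\mu$ on the $u_i$ and their pairwise sums shows that
\[v'=(0,c,0),\qquad c\in\OO_0,\qquad c\perp x,\,y,\,xy.\]

The subgroup $G_2\times SL_2$ of $D_5$ acts naturally on $V=\OO\otimes K^2$. It preserves $\la u_1,u_2\ra$, and $SL_2$ fixes $v'$. The group $SL_2$ is transitive on the points $\la(x,y)\ra$ with given span $A_0$. So it is enough to show that $G_2$ has finitely many orbits on the pairs $(A_0,\la c\ra)$.

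If $A_0=\la a_1\ra$ or $\la a_1,b_2\ra$, then its stabilizer contains a Borel subgroup, and we apply Lemma~\ref{small}(c) to $\OO_0$. If $A_0=\la a_1,a_2\ra$, then $c\in\la h,a_1,a_2,b_3\ra$. As $c$ is non-singular, we can scale it so that the coefficient of $h$ is $1$. The stabilizer of $A_0$ contains a subgroup $GL_2$ that fixes $h$, acts naturally on $A_0$, and acts on $b_3$ by the determinant. This group has four orbits on $\la a_1,a_2,b_3\ra$, and Case 2 is complete.

\medskip\noindent\emph{Case 3: $q_u=0$ for all $u\in U$.}
Suppose first that $\mu(U)=0$. Write $V=\Lambda^{\rm even}K^5$, with $1\in U$. Then $U$ is spanned by $1$ and two decomposable $2$-forms whose sum is decomposable. These lie in $\Lambda^2K^3$ for some $3$-space $K^3$. So $U$ is annihilated by a totally singular $2$-space of $V_{10}$, and this $2$-space meets $v^\perp$. Hence we may assume that $U\leq V_e$, and Lemma~\ref{subspaces}(ii) gives finitely many orbits.

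Otherwise we may assume that $(1,0)\in U$, and then $B\leq\OO_0$ is totally singular. If $B=0$ we use Lemma~\ref{subspaces}(ii) again. The case $B=\la a_1,a_2\ra$ was treated above. By Lemma~\ref{subspaces}(i), two cases remain.

Let $B=\la a_1,b_2\ra$, and take $w=(x,a_1)$ and $w'=(x',b_2)$ in $U$. We have $(x,a_1)=0$ and $(x,b_2)=-(x',a_1)$. The multiplication table then gives
\[0=q_w(w')=-(xa_1,x'b_2)=\pm(x,b_2)^2.\]
So the component of $\phi$ of weight $x_2-x_1$ vanishes. The class of $\phi$ therefore lies in the sum of the first two summands in the last line of the table. Lemma~\ref{small}(b) applies to this sum, with the short root $SL_2$ with roots $\pm x_3$. As in Lemma~\ref{reduce}, we get finitely many orbits.

Finally let $B=\la a_1\ra$, so that $A/\la1\ra$ is a point of $\PP(\OO/\la1\ra)$. Since $\OO_0a_1=\la a_1,b_2,b_3,\epsilon'\ra$, the space $M(A,B)$ is a quotient of $B^*\otimes M_0$, where
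\[M_0=a_1^\perp/(\la1\ra+\OO_0a_1)\]
has basis the images of $a_2$ and $a_3$. The stabilizer of $B$ in $G_2$ is transitive on $\PP(M_0)$, and a point stabilizer is a Borel subgroup of $G_2$. This Borel subgroup has finitely many orbits on $\PP(\OO/\la1\ra)$, by Lemma~\ref{small}(c). So there are finitely many orbits on the pairs consisting of $A$ and a point of $\PP(M_0)$, and Lemma~\ref{reduce} applies.

Thus $H$ has finitely many orbits on $\cS_3$. Together with Proposition~\ref{odd}, this proves Theorem~\ref{b4}.\qed

\section{Conclusion of the proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{concl}

Let $k\geq3$. If $H=G$, then $H$ is transitive on $X$. If $(H,V,X)$ is in Table~\ref{tmain}, then there are finitely many orbits, by Proposition~\ref{easy} and Theorems~\ref{b2c3} and~\ref{b4}. Since $X$ is irreducible, finitely many orbits imply a dense orbit.

Conversely, suppose that $H\neq G$ has a dense orbit on $X$. Then $\dim X\leq\dim H$, so $(H,V,X)$ is in Table~\ref{tmain} by Propositions~\ref{candidates} and~\ref{even}. This proves Theorem~\ref{main}, and Corollary~\ref{cor} for $k\geq3$.

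For $k\leq2$ the equivalence in Corollary~\ref{cor} is known. It is \cite[Corollary 1]{GLMS} for $k=1$ and $V$ symplectic, \cite[Corollary 2]{R1} for $k=1$ and $V$ orthogonal, and \cite[Corollary 2]{R2} for $k=2$.\qed

\end{document}
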